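\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Two-end solutions to the Allen--Cahn equation in $\R^3$\\ with growth rate below $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Entire solutions of the Allen--Cahn equation
\begin{equation}\label{AC}
-\Delta u=u-u^3,\qquad |u|<1,
\end{equation}
have been compared with complete minimal surfaces ever since De Giorgi's conjecture. In $\R^3$, a solution that is monotone in one direction is one-dimensional (Ambrosio--Cabr\'e \cite{AC}), and the same has recently been proved for stable solutions (\cite{LLWWWW}, \cite{CFFFS}). Solutions of finite Morse index have finitely many ends, each planar or catenoidal (\cite{GWW}, \cite{FS}, \cite{LWWW}, \cite{Hu}). Those of index one are axially symmetric and have two ends (Liu--Wang--Wei--Wu \cite{LWWW}).

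This paper concerns the counterparts of the catenoid. Write points of $\R^3$ as $(x,z)\in\R^2\times\R$, and put $r=|x|$ and $H(t)=\tanh(t/\sqrt2)$. Following Gui--Liu--Wei \cite{GLW}, we call a solution $u=u(r,z)$ of (\ref{AC}), even in $z$, a \emph{two-end solution with growth rate} $k>0$ if for some $c\in\R$
\begin{equation}\label{asy}
\|u(r,\cdot)-H(\cdot-k\ln r+c)\|_{L^\infty(0,\infty)}\to0\quad\text{as }r\to\infty .
\end{equation}
We call it \emph{monotone} if $u_r<0$ for $r>0$ and $u_z>0$ for $z>0$.

The basic question is which growth rates occur. Del Pino--Kowalczyk--Wei \cite{DKW} constructed solutions with $k$ large (catenoid type). Agudelo--del Pino--Wei \cite{ADW} constructed solutions with $k$ near $\sqrt2$ whose nodal set consists of two distant graphs (Toda type). The main theorem of \cite{GLW} gives a solution for every $k>\sqrt2$, and the same paper excludes $k\le\sqrt2/2$. That exclusion has since been extended to solutions without symmetry (Liang--Yang \cite{LY}, Florit-Simon \cite{FS}). To our knowledge the interval $(\sqrt2/2,\sqrt2]$ has remained undecided. It is conjectured in \cite{GLW} that it contains no growth rate, and also that every two-end solution has Morse index one.

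We show that both conjectures are false. Our main result extends the existence theorem of \cite{GLW} past $\sqrt2$.

\begin{theorem}\label{main}
There is $k_*\in(\frac{\sqrt2}{2},\sqrt2)$ such that every $k\in[k_*,+\infty)$ is the growth rate of a monotone two-end solution. For every $k\in(k_*,\sqrt2)$ there are at least two such solutions, with different values at the origin.
\end{theorem}

The origin is the only critical point of a monotone solution, so these two solutions are not related by a rigid motion. Thus, unlike a catenoid, a two-end solution is not determined by its growth rate. The reason is that in the Toda regime the growth rate tends to $\sqrt2$ from \emph{below}.

\begin{theorem}\label{main2}
Let $u$ be a monotone two-end solution with $u(0)<0$, and let $\e=1-u(0)^2$. As $\e\to0$, uniformly in $u$, the growth rate satisfies
\[
k=\sqrt2\left(1-\Big(\frac1{32}+o(1)\Big)\,\e^2\ln\frac1\e\right).
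\]
Moreover, if $\e$ is small enough, the Morse index of $u$ is at least two.
\end{theorem}

Here the Morse index is the maximal dimension of a subspace of $C_c^\infty(\R^3)$ on which $\int|\nabla\phi|^2+(3u^2-1)\phi^2$ is negative definite.

Theorem \ref{main2} disagrees with the description of the Toda type solutions of \cite{ADW} given in \cite[Section 1]{GLW}, according to which they have growth rate above $\sqrt2$ and index one. No monotone solution with $u(0)$ near $-1$ has either property. The Liouville equation, which governs this regime to leading order, cannot decide these questions. It is dilation invariant, so its radial solutions all have the same growth rate, and its linearization has a radial zero mode. The answers depend on two corrections of relative size $\e^2|\ln\e|$, which have opposite signs. The nonlinearity between the two layers lowers $k$. The horizontal diffusion between them raises $k$, but only by half as much.

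The proof also shows that $u(0)$ takes every value in $(-1,1)$, and that the growth rates of monotone solutions form a closed set with minimum in $(\sqrt2/2,\sqrt2)$. We do not determine this minimum, and we do not address uniqueness for $k\ge\sqrt2$.

The plan of joining the Toda and catenoid regimes by a connected family is that of \cite{GLW}. Since the continuation there is carried out in the class $k>\sqrt2$, we give an independent argument for the whole range. In Section \ref{compactness} we prove that symmetry and monotonicity alone imply (\ref{asy}), with $k$ depending continuously on $u$. In Section \ref{moduli} a fixed point theorem gives a continuum of such solutions joining the constants $-1$ and $1$. Section \ref{boundary} treats the two extremes and proves Theorem \ref{main2} by comparing exact formulas for $k$ and $k^2$. Theorem \ref{main} follows in Section \ref{conclusion}. A linear estimate is proved in the appendix.

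\section{Compactness of monotone solutions}\label{compactness}

From now on we replace $u$ by $u(\sqrt2\,\cdot)$. The equation and its linearization become
\begin{equation}\label{eq}
\Delta u=-2uh,\qquad h:=1-u^2,\qquad L:=\Delta+2-6u^2 .
\end{equation}
The heteroclinic is now $\tanh$, and the growth rate is $\kappa=k/\sqrt2$.

Modica's inequality \cite{Mo} states that $|\nabla u|\le h$ for entire solutions with $|u|\le1$. Hence, if $|u|<1$, the function $w:=\operatorname{artanh}u$ is $1$-Lipschitz, and interior estimates give $|D^2u|\le Ch$. We also use the standard decay estimate
\begin{equation}\label{decay}
h(X)\le C_\alpha e^{-\alpha\operatorname{dist}(X,\{u=0\})},\qquad 0<\alpha<2 .
\end{equation}
It holds because $|u|$ is close to $1$ far from the nodal set, where $\Delta(1-|u|)=2|u|(1+|u|)(1-|u|)$.

Let $\mathcal S$ be the set of solutions $u(r,z)$ of (\ref{eq}) with $|u|\le1$ that are even in $z$ and satisfy $u_r\le0$ and $zu_z\ge0$. It is compact for locally uniform convergence, which on $\mathcal S$ is the same as $C^2_{loc}$ convergence. Put $\M=\mathcal S\setminus\{-1,0,1\}$, and write $m(r)=h(r,0)$. The goal of this section is the following.

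\begin{proposition}\label{compact}
Every $u\in\M$ is a monotone two-end solution, with growth rate
\begin{equation}\label{kappa}
\kappa(u)=\frac38\int_0^\infty\big(m^2+u_r(r,0)^2\big)\,r\,dr\in\Big(\frac12,\infty\Big).
\end{equation}
The function $\kappa$ is continuous on $\M$, and $\M\cup\{\pm1\}$ is compact.
\end{proposition}

Related asymptotics are proved in \cite{GLW}, \cite{GWW} and \cite{FS} by reduction to a Toda system. We use only integrals over vertical lines.

\begin{lemma}\label{basic}
Let $u\in\M$. Then $u_r<0$ for $r>0$ and $u_z>0$ for $z>0$. Also $u\to1$ as $z\to\infty$ for fixed $r$, and $u\to-1$ as $r\to\infty$ for fixed $z$. Every ball of radius $5$ in $\{z>0\}$ contains a point where $|u|>1/2$. In particular, $0$ is isolated in $\mathcal S$.
\end{lemma}

\begin{proof}
Let $U:[0,\infty)\to[-1,1]$ be a monotone solution of
\[
U''+\frac jtU'+2U(1-U^2)=0,\qquad U'(0)=0,\qquad j\in\{0,1\}.
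\]
Then $U$ is constant. Indeed, $U'^2-(1-U^2)^2$ is nonincreasing, so $|U(\infty)|=1$ forces $|U(0)|=1$. If instead $U(\infty)=0$, then $U$ does not change sign, and Sturm comparison gives $U\equiv0$.

It follows that neither $u_r$ nor $u_z$ vanishes identically. The strong maximum principle for $u_{x_1}$ and $u_z$ gives the strict signs. It also follows that the limits $u(\cdot,\infty)$ and $u(\infty,\cdot)$ are constants in $\{0,\pm1\}$. Since $u_z>0$ solves $Lu_z=0$, the solution is stable in $\{z>0\}$. This excludes $|u|\le1/2$ on a ball of radius $5$ there, because we would have $2-6u^2\ge1/2>\pi^2/25$. So neither limit is $0$.
\end{proof}

For $u\in\M$ we set
\[
v=1+u,\qquad \psi=h-u_z\ge0,\qquad E=h^2-u_z^2,\qquad g=u_{rr}+\frac{u_r}r,
\]
and $G(s)=\int_{-1}^s(1-t^2)\,dt$, so that $G(1)=4/3$. Equation (\ref{eq}) gives
\begin{equation}\label{local}
\psi_z=2u\psi+g,\qquad E_z=2u_zg,\qquad (ru_ru_z)_r=\frac r2\,(E+u_r^2)_z .
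\end{equation}
Define
\[
\nu(r)=\frac34\int_0^\infty|u_r|u_z\,dz,\qquad \mu(r)=r\nu(r).
\]
Integrating the last identity in (\ref{local}) yields the balancing formula (compare \cite{Gui}, \cite{GLW})
\begin{equation}\label{flux}
\mu(r)=\frac38\int_0^r\big(m(s)^2+u_r(s,0)^2\big)\,s\,ds .
\end{equation}
By Modica's inequality, $\mu'\le rm^2$ and $\nu\le\min\{1,3r/8\}$. We \emph{define} $\kappa(u)=\mu(\infty)\in(0,\infty]$, and show below that it is the growth rate.

Where $u(r,0)<0$, let $f(r)>0$ be given by $u(r,f(r))=0$. The function $f$ is smooth and increasing. Since $w$ is $1$-Lipschitz,
\begin{equation}\label{mlower}
m\ge\sech^2f\ge e^{-2f}.
\end{equation}

\begin{lemma}\label{equiv}
Let $u_n\in\M$, $r_n\ge c>0$ and $u_n(r_n,0)\to-1$. Put $X_n=(r_n,0,f_n(r_n))$. The following are equivalent:
\[
\text{\rm(a) }\nu_n(r_n)\to0;\quad\text{\rm(b) }f_n'(r_n)\to0;\quad\text{\rm(c) }u_n(X_n+\cdot)\to\tanh z\text{ in }C^2_{loc}.
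\]
\end{lemma}

\begin{proof}
Clearly (c) implies (b). It implies (a) because $|\partial_ru_n|\le1$ and the measures $\partial_zu_n(r_n,z)\,dz$ have almost all their mass within a bounded distance of $f_n(r_n)$.

If (a) or (b) holds, there are $z_n>0$ with $|u_n(r_n,z_n)|\le1/2$ and $\partial_ru_n(r_n,z_n)\to0$. The Lipschitz bound on $w$ gives $z_n\to\infty$. Let $U$ be a subsequential limit of $u_n((r_n,0,z_n)+\cdot)$. Then $U_{x_1}\le0$ on $\{x_1>-c\}$ and $U_{x_1}(0)=0$. By the strong maximum principle and analyticity, $U_{x_1}\equiv0$. Now $U$ is either symmetric about a vertical axis or independent of $x_2$, so $U=U(z)$. It is nondecreasing, $|U(0)|\le1/2$, and $U\not\equiv0$ by Lemma \ref{basic}. Hence $U$ is a translate of $\tanh$, which gives (c).
\end{proof}

As in \cite[Section 2]{GLW}, the balancing formula controls the slope.

\begin{lemma}\label{slope}
For each $\eta>0$ there is $\eta'>0$ such that, if $u\in\M$, $r_1\ge0$ and $v(r_1,0)\le\eta'$, then $\nu(r)\le\eta+r_1/r$ for all $r>r_1$.
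\end{lemma}

\begin{proof}
If $\nu(t)\ge\eta/2$ then $t\ge\eta$. So Lemma \ref{equiv} gives $c=c(\eta)\in(0,1)$ such that $v(t,0)\le c$ and $\nu(t)\ge\eta/2$ imply $f'(t)\ge c$. Take $\eta'\le c$.

Suppose $\nu(r)>\eta/2$, and let $(s,r]$ be the maximal subinterval of $(r_1,r]$ on which $\nu>\eta/2$. Then $\mu(s)\le\max\{r_1,\eta r/2\}$. For $t\in(s,r)$, the point $(t,0)$ is at distance at least $c(t-s)/2$ from the nodal set. By (\ref{decay}),
\[
\mu(r)-\mu(s)\le r\int_s^r m^2\,dt\le r\int_0^\infty\min\{2\eta',Ce^{-c\tau/2}\}^2\,d\tau\le\frac{\eta r}2
\]
when $\eta'$ is small.
\end{proof}

We measure the height of the interface by
\[
F(r)=\int_0^\infty\Big(1-\frac34G(u(r,z))\Big)\,dz\ge0 .
\]

\begin{lemma}\label{flat}
Let $u_n\in\M$ and $r_n\ge0$. Assume either that $u_n\to u\in\M$ and $r_n\to\infty$, or that $u_n(0)\to-1$. Then {\rm(a)}, {\rm(b)} and {\rm(c)} hold, and $F_n(r_n)-f_n(r_n)\to0$. For each $\alpha\in(0,2)$ and all large $n$,
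\begin{equation}\label{vertical}
h_n(r_n,z)\le C_\alpha e^{-\alpha|z-f_n(r_n)|},\qquad z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $u_n(r_n,0)\to-1$ by monotonicity, so $f_n(r_n)\to\infty$. Lemma \ref{slope} gives (a); we take $r_1$ large and fixed in the first case, and $r_1=0$ in the second. Lemma \ref{equiv}, applied at $\max\{r_n,1\}$, gives (c) and (b).

Consequently, for each $\eta\in(0,1)$ there is $R$ such that $f_n'\le\eta$ on $[R,\infty)$ for large $n$, with $R=0$ in the second case. The part of the nodal set in $\{r\ge R\}$ is then at distance at least $|z-f_n(r_n)|/\sqrt{1+\eta^2}$ from $(r_n,z)$. In the first case $f_n(R)$ is bounded, and for large $n$ the remaining part is at distance at least
\[
\max\{r_n-R,\ z-f_n(R)\}\ge|z-f_n(r_n)|.
\]
So (\ref{vertical}) follows from (\ref{decay}).

Finally, $F-f$ is the integral in $z$ of $1-\frac34G(u)-\mathbf 1_{\{u<0\}}$. This is an odd function of $u\neq0$, bounded by $Ch$. The integral tends to $0$ by (c), (\ref{vertical}) and dominated convergence.
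\end{proof}

By (\ref{vertical}) and monotonicity in $r$, the function $h$ decays exponentially as $z\to\infty$, locally uniformly in $r$. We may therefore differentiate vertical integrals. First,
\begin{equation}\label{Fprime}
F'=\frac34\int_0^\infty h|u_r|\,dz=\nu+\frac34\int_0^\infty\psi|u_r|\,dz .
\end{equation}
Next, consider the Hamiltonian
\[
D(r)=\frac43+\frac12\int_0^\infty(u_r^2-u_z^2-h^2)\,dz=G(u(r,0))+\frac12\int_0^\infty(u_r^2-\psi^2)\,dz .
\]
Differentiating the first expression, and then using the second, we get
\begin{equation}\label{poho}
D'=-\frac1r\int_0^\infty u_r^2\,dz,\qquad (r^2D)'=r\Big(2G(u(r,0))-\int_0^\infty\psi^2\,dz\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{compact}]
Compactness and strict monotonicity follow from Lemma \ref{basic}.

Suppose first that $\kappa(u)\in(1/2,\infty]$. Choose $b\in(1/2,\kappa(u))$ and $\alpha<2$ with $\alpha b>1$. By Lemma \ref{flat}, there are $R$ and a neighborhood of $u$ in $\M$ in which every solution satisfies $\mu\ge b$ and $m\le Ce^{-\alpha F}$ on $[R,\infty)$. By (\ref{Fprime}), $F\ge b\ln(r/R)$. Hence, throughout this neighborhood,
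\begin{equation}\label{tail}
m(r)\le Cr^{-\alpha b},\qquad 0\le\kappa-\mu(r)\le Cr^{2-2\alpha b}\qquad(r\ge R).
\end{equation}
So $\kappa$ is finite and continuous at $u$. In particular, $\kappa<\infty$ on all of $\M$.

Now let $u\in\M$ be arbitrary. Lemma \ref{flat} gives $D(\infty)=0$. By the first identity in (\ref{poho}), $D\ge0$ and $u_r^2/r$ is integrable on $(0,\infty)^2$. Since $G(u(r,0))\le m^2$ for large $r$ and $\kappa<\infty$, the second identity shows that $r\psi^2$ is integrable as well. By (\ref{Fprime}) and the Cauchy--Schwarz inequality,
\[
F'-\nu\in L^1(0,\infty).
\]
Thus $f\le\kappa\ln r+C$ for large $r$, and $m\ge cr^{-2\kappa}$ by (\ref{mlower}). As $\int m^2r\,dr<\infty$, we conclude that $\kappa>1/2$.

Therefore (\ref{tail}) applies, and $F'-\kappa/r$ is integrable at infinity. So $f-\kappa\ln r$ has a finite limit. Finally, (c) and monotonicity in $z$ give $u(r,z)-\tanh(z-f(r))\to0$ uniformly in $z\ge0$.
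\end{proof}

\section{A continuum in the moduli space}\label{moduli}

The set of monotone functions is convex. This allows us to construct a connected family of solutions without any nondegeneracy theory.

\begin{proposition}\label{continuum}
There is a compact connected set $\mathcal C\subset\M\cup\{\pm1\}$ that contains $-1$ and $1$.
\end{proposition}

We use the continuation theorem of Leray--Schauder \cite{LS} and Browder \cite{Br} in the following form. \emph{Let $K$ be a nonempty compact convex subset of a Banach space, and let $T:[0,1]\times K\to K$ be continuous. Then $\{(t,u):T(t,u)=u\}$ contains a compact connected set that meets both $\{0\}\times K$ and $\{1\}\times K$.}

\begin{proof}[Proof of Proposition \ref{continuum}]
Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $n\ge1$ and $t\in[0,1]$ put
\[
N_t(x,z,s)=2s(1-s^2)+t\,\chi(|z|-n)(1-s)-(1-t)\,\chi(r-n)(1+s).
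\]
For $|s|\le1$, the function $5s+N_t$ takes values in $[-5,5]$. It is nondecreasing in $s$ and in $|z|$, and nonincreasing in $r$.

Let $\Gamma$ be the decaying fundamental solution of $5-\Delta$ in $\R^3$. Let $K$ consist of the functions $u(r,|z|)$ with values in $[-1,1]$ that are nonincreasing in $r$, nondecreasing in $|z|$, and Lipschitz with constant at most $5\|\nabla\Gamma\|_{L^1}$. This set is convex. It is compact for the norm $\sup e^{-|X|}|u(X)|$, which induces locally uniform convergence on it.

The kernel $\Gamma$ is positive and radially decreasing, with integral $1/5$. Convolution with it preserves axial symmetry, and the property of being an even function of a coordinate $X_i$ that is monotone in $|X_i|$. Hence
\[
T(t,u)=\Gamma*\big(5u+N_t(\cdot,u)\big)
\]
maps $[0,1]\times K$ continuously into $K$. Its fixed points solve $\Delta u+N_t(\cdot,u)=0$.

We claim that the only fixed point for $t=1$ is $1$, and the only one for $t=0$ is $-1$. Put $U=u(\infty,\cdot)$ and $j=0$ in the first case, and $U=-u(\cdot,\infty)$ and $j=1$ in the second. Then $U(\tau)$ is nondecreasing on $[0,\infty)$, $U'(0)=0$, and
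\[
U''+\frac j\tau U'+2U(1-U^2)+\chi(\tau-n)(1-U)=0 .
\]
Its limit is a root of $(1-s)(2s^2+2s+1)$, so $U(\infty)=1$. The function
\[
U'^2-(1-U^2)^2-\chi(\tau-n)(1-U)^2
\]
is nonpositive at $0$ and tends to $0$ at infinity. Its derivative is $-2jU'^2/\tau-\chi'(\tau-n)(1-U)^2\le0$, which must therefore vanish. So $U=1$ on an interval, and hence everywhere. The claim follows from the monotonicity of $u$.

The continuation theorem now gives compact connected sets $\mathcal C_n\subset K$ that contain $\pm1$ and whose elements solve (\ref{eq}) in $\{r<n,\ |z|<n\}$. A subsequence converges in the Hausdorff metric of $K$ to a compact connected set $\mathcal C\subset\mathcal S$ containing $\pm1$. Since $0$ is isolated in $\mathcal S$, it does not belong to $\mathcal C$.
\end{proof}

\section{Solutions near the boundary of the moduli space}\label{boundary}

We now study $\kappa(u)$ as $u\in\M$ tends to $-1$ (Toda type) and to $1$ (catenoid type).

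\subsection{Growth rate of Toda type solutions}

In this subsection and the next, $u\in\M$, $u(0)<0$, and $\e=m(0)$ is small. Note that $m\le\e$. Constants are independent of $u$, and $o(1)$ refers to $\e\to0$. By Lemma \ref{flat}, uniformly in $r\ge0$ we have $\nu=o(1)$, $F-f=o(1)$, the convergence (c), and $h\le Ce^{-|z-f|}$ for $z\ge0$. Set
\[
\ell=\frac12\ln\frac1\e,\qquad\lambda=\e^2\ell,\qquad\delta(r)=\frac{\e}{\sqrt{1+\e^2r^2}},\qquad a(s)=\frac1{1+\frac3{16}s^2}.
\]
The symbol $\iint$ denotes integration over $(0,\infty)^2$ with respect to $r\,dr\,dz$. The first assertion of Theorem \ref{main2} is the following.

\begin{proposition}\label{Toda}
$\kappa=1-\lambda/16+o(\lambda)$.
\end{proposition}

We need a linear estimate, whose proof is in the appendix.

\begin{lemma}\label{linear}
There are $\eta_0,C>0$ with the following property. Let $\e\le\eta_0$, and let $\omega\in C^2(\R^2)$ be positive with $|\nabla\omega|+|\Delta\omega|\le\eta_0\omega$. Let $\phi\in C^2(\R^3)$ be even in $z$, with $\phi/h$ bounded, and suppose that
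\[
|L\phi|\le\omega(x)h,\qquad\Big|\int_0^\infty\phi\,u_z\,dz\Big|\le\omega(x).
\]
Then $|\phi|\le C\omega h^{1/2}$. If moreover $\omega$ is constant and $|L\phi|\le\omega h^2$, then $|\phi|\le C\omega h$.
\end{lemma}

We apply it to $u_{x_1}$ and to $g$, which by (\ref{eq}) and (\ref{local}) satisfy
\begin{equation}\label{data}
Lu_{x_1}=0,\quad\Big|\int_0^\infty u_{x_1}u_z\,dz\Big|\le\frac43\nu;\qquad
Lg=12uu_r^2,\quad\int_0^\infty gu_z\,dz=-\frac{m^2}2 .
\end{equation}

\begin{lemma}\label{profile}
We have $\kappa\to1$, and $\e^{-1}m(s/\e)\to a(s)$ locally uniformly in $s\ge0$. Moreover,
\begin{gather}
m\le C\e(1+\e r)^{-3/2},\qquad \ell-C\le f\le\ell+C\ln(2+\e r),\label{mf}\\
|u_r|\le C\min\{\e h,\ \delta h^{1/2}\},\qquad|g|\le C\min\{\e^2h,\ \delta^2h^{1/2}\}.\label{deriv}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the vertical profile.} Let $\theta=\e^2+\sup\nu^2=o(1)$. Lemma \ref{linear} with constant weights and (\ref{data}) give first $|u_r|\le C\theta^{1/2}h$, and then $|g|\le C\theta h$.

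Fix $r$, and write $u_0=u(r,0)$ and $w_0=w(r,0)$. For $0\le z\le f$ we have $h-m\ge(u-u_0)/2$. So (\ref{local}) gives
\[
|E-m^2|\le C\theta h\,(u-u_0)\le C\theta(h^2-m^2).
\]
Thus $u_z=(1+O(\theta))\sqrt{h^2-m^2}$, and
\begin{equation}\label{zw}
z=(1+O(\theta))\int_{w_0}^{w}\frac{d\tau}{\sqrt{1-(\cosh\tau/\cosh w_0)^4}},\qquad0\le z\le f .
\end{equation}
Since $\ln\cosh$ is convex and $|w_0|$ is large,
\begin{equation}\label{cosh}
\cosh\tau/\cosh w_0\le e^{-(\tau-w_0)/2}\qquad\text{for }w_0\le\tau\le0 .
\end{equation}
So the integral in (\ref{zw}) is $w-w_0+O(1)$. When $w-w_0\to\infty$, dominated convergence shows that it equals
\begin{equation}\label{ln2}
w-w_0+\int_0^\infty\Big(\frac1{\sqrt{1-e^{-4\tau}}}-1\Big)d\tau+o(1)=w-w_0+\frac12\ln2+o(1).
\end{equation}
Taking $z=f$ and using $m=(4+o(1))e^{2w_0}$, we obtain, uniformly in $r$,
\begin{equation}\label{Fm}
2F=(1+O(\theta))\ln(8/m)+o(1).
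\end{equation}

\emph{Step 2: the size of $\theta$.} We have $\nu(0)=0$, $\nu'\le m^2$ and $\nu\le F'$. Therefore
\[
\sup\nu^2\le2\int_0^\infty m^2F'\,dr .
\]
By (\ref{Fm}), $m\le\min\{\e,Ce^{-F}\}$, so $\theta\le C\e^2\ell$. In particular $\theta\ell\to0$, and (\ref{Fm}) improves to
\begin{equation}\label{Fm2}
F(0)=\ell+O(1),\qquad\ln(\e/m)=(2+o(1))(F-F(0))+o(1).
\end{equation}
Hence $m\le C\e e^{-(F-F(0))}$, and the same integral gives $\theta\le C\e^2$. This proves $|u_r|\le C\e h$ and $|g|\le C\e^2h$.

\emph{Step 3: the Liouville equation.} By (c), $\int_0^\infty h\psi\,dz=o(1)$. So (\ref{Fprime}) gives $F'=\nu+o(\e)$, and the functions $F(s/\e)-F(0)$ are uniformly Lipschitz in $s$. By (\ref{flux}) and (\ref{Fm2}), any subsequential limit $\Phi$ satisfies
\[
s\Phi'(s)=\frac38\int_0^se^{-4\Phi(\tau)}\tau\,d\tau,\qquad\Phi(0)=0 .
\]
The unique solution is $\Phi=-\frac12\ln a$. Hence $\e^{-1}m(s/\e)\to a(s)$ and $\mu(s/\e)\to1-a(s)$.

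Choose $s_1$ with $a(s_1)<1/5$. For small $\e$ we have $F'\ge\mu/r\ge4/(5r)$ on $[s_1/\e,\infty)$. With (\ref{Fm2}), this gives the bound on $m$ in (\ref{mf}). Then $\kappa\to1$ by (\ref{kappa}) and dominated convergence.

Now $m\le C\delta$ and $\nu\le\min\{C\e,\kappa/r\}\le C\delta$. Lemma \ref{linear}, with weights $C\delta$ and then $C\delta^2$, completes the proof of (\ref{deriv}). Finally, $F'\le C\delta$ by (\ref{Fprime}), which gives the bounds on $f$.
\end{proof}

The next lemma computes the two competing corrections. Both come from the gap $0<z<\ell$ below the interface.

\begin{lemma}\label{gap}
We have $\int_0^\infty\psi^2\,dz\le C(m^2+\delta^4)$, and
\begin{gather}
\iint\big(v\psi|g|+v\psi^3+\psi^2|g|+\psi u_r^2\big)=O(\e^2),\label{errors}\\
\iint v^2\psi^2=\frac\lambda{18}+o(\lambda),\qquad\iint\psi g=-\frac\lambda{12}+o(\lambda).\label{two}
\end{gather}
At $(r,z)=(s/\e,t\ell)$, locally uniformly in $(s,t)\in[0,\infty)\times(0,1)$,
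\begin{equation}\label{middle}
\e^{t-1}v\to\frac{a(s)}4,\qquad\e^{-2}E\to a(s)^2,\qquad\e^{-1-t}\psi\to a(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf 1$ denote the indicator of $\{z\le f\}$. Integrate $E_z=2u_zg$ from $0$ when $z\le f$, and from $\infty$ when $z>f$. By (\ref{deriv}),
\begin{equation}\label{Ebound}
|E-m^2\mathbf 1|\le C\delta^2h^{3/2}.
\end{equation}
Since $E=\psi(h+u_z)\ge h\psi$, and $v\le h$ for $z\le f$, it follows that
\begin{equation}\label{psibound}
\psi\le\frac{m^2}h\mathbf 1+C\delta^2h^{1/2},\qquad v\psi\le m^2\mathbf 1+C\delta^2h^{1/2}\le C\delta^2 .
\end{equation}
By (\ref{zw}) and (\ref{cosh}), $m/h\le Ce^{-z/2}$ for $z\le f$. This gives the bound on $\int\psi^2dz$.

Together with (\ref{deriv}), these bounds show that the first three terms in (\ref{errors}) have vertical integrals $O(\delta^4)$. The fourth term is at most $C(\e^2m^2+\delta^4)h$. Since $\int\delta^4r\,dr=\e^2/2$ and $\int m^2r\,dr\le C$, we get (\ref{errors}).

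At $z=t\ell$, (\ref{zw}) and (\ref{ln2}) give $w-w_0=t\ell-\frac12\ln2+o(1)$. Hence $w\to-\infty$, and
\[
v\sim2e^{2w}\sim\tfrac14m\,\e^{-t},\qquad u_z\sim h\sim2v .
\]
With (\ref{Ebound}) and $\psi=E/(h+u_z)$, this proves (\ref{middle}).

By (\ref{deriv}) and (\ref{psibound}),
\[
v^2\psi^2+\psi|g|\le C\e^2m^2\mathbf 1+C\delta^4h .
\]
So by (\ref{mf}) the region $z>\ell$ contributes $O(\e^2)$ to the integrals in (\ref{two}). In the region $z<\ell$ we use the variables $(s,t)$, in which $r\,dr\,dz=\lambda\e^{-4}s\,ds\,dt$. The functions $\e^{-4}v^2\psi^2$ and $\e^{-4}\psi g$ are dominated by $C(1+s)^{-3}$. The first converges to $a^4/16$.

For the second, fix $t\in(0,1)$. The functions $y\mapsto\e^{t-1}v(|y|/\e,t\ell)$ converge locally uniformly on $\R^2$ to $a(|y|)/4$. Their Laplacians $\e^{t-3}g$ are locally bounded by (\ref{deriv}), so they converge weakly to $\Delta a/4$. Thus $\e^{-4}\psi g$ converges weakly to $a\Delta a/4$. Now (\ref{two}) follows from
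\begin{equation}\label{integrals}
\int_0^\infty a^4s\,ds=\frac89,\qquad\int_0^\infty a\,\Delta a\;s\,ds=-\int_0^\infty a'^2s\,ds=-\frac13 .\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{infinity}
Fix $u$ with $\e$ small. As $r\to\infty$,
\[
r^2\int_0^\infty u_r^2\,dz\to\frac43\kappa^2,\qquad r^2\int_0^\infty uu_r^2\,dz\to0,\qquad r\int_0^\infty uu_ru_z\,dz\to0 .
\]
\end{lemma}

\begin{proof}
Let $r_n\to\infty$ and $X_n=(r_n,0,f(r_n))$. By (\ref{deriv}), $r|u_r|\le Ch^{1/2}$. So a subsequence of $r_nu_{x_1}(X_n+\cdot)$ converges to a solution of the equation linearized at $\tanh z$ that is bounded by $C\sech z$. By Lemma \ref{liouville} below, the limit is $c\sech^2z$. Since $r\int u_ru_z\,dz=-\frac43\mu$, we have $c=-\kappa$. The three limits follow by dominated convergence, the last two because $\tanh\cdot\sech^4$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Toda}]
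By (\ref{mf}) and Lemmas \ref{gap} and \ref{infinity}, $r^2D\to\frac23\kappa^2$. Integrating (\ref{poho}), we get
\begin{equation}\label{square}
\frac23\kappa^2=\int_0^\infty2G(u(r,0))\,r\,dr-\iint\psi^2 .
\end{equation}
This is the Pohozaev identity for horizontal dilations; see \cite[(1.14)]{Hu} for general solutions of finite index.

Put $I=\int_0^\infty m^2r\,dr$ and $J=\int_0^\infty m^3r\,dr$. From $h=2v-v^2$ and $G(u)=v^2-v^3/3$ we find that on $z=0$
\[
\psi=m,\qquad v=\frac m2+O(m^2),\qquad2G(u)=\frac{m^2}2+\frac{m^3}6+O(m^4).
\]
So the first term on the right of (\ref{square}) is $I/2+J/6+O(\e^2)$.

For the second term, we use $v_z=2v-v^2-\psi$ and $\psi_z=-2\psi+2v\psi+g$. They give
\begin{align*}
(\psi^3)_z&=-6\psi^3+6v\psi^3+3\psi^2g,\\
(v\psi^2)_z&=-2v\psi^2-\psi^3+3v^2\psi^2+2v\psi g,\\
(\psi^2)_z&=-4\psi^2+4v\psi^2+2\psi g .
\end{align*}
We integrate these in turn and apply Lemma \ref{gap}:
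\begin{align}
\iint\psi^3&=\frac J6+O(\e^2),\label{psi3}\\
\iint v\psi^2&=\frac J4-\frac12\iint\psi^3+\frac32\iint v^2\psi^2+O(\e^2)=\frac J6+\frac\lambda{12}+o(\lambda),\label{vpsi2}\\
\iint\psi^2&=\frac I4+\iint v\psi^2+\frac12\iint\psi g=\frac I4+\frac J6+\frac\lambda{12}-\frac\lambda{24}+o(\lambda).\notag
\end{align}
The terms in $J$ cancel in (\ref{square}), which becomes
\begin{equation}\label{key}
\frac23\kappa^2=\frac I4-\frac\lambda{24}+o(\lambda).
\end{equation}
On the other hand, (\ref{kappa}) and (\ref{deriv}) give $\frac23\kappa=\frac I4+O(\e^2)$. Subtracting, we obtain $\kappa(\kappa-1)=-\lambda/16+o(\lambda)$. Since $\kappa\to1$, the proof is complete.
\end{proof}

\subsection{Morse index of Toda type solutions}

We now prove the second assertion of Theorem \ref{main2}. It is not needed for Theorem \ref{main}.

\begin{proposition}\label{index}
For small $\e$, the Morse index of $u$ is at least two.
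\end{proposition}

\begin{proof}
Let $P=h^2-|\nabla u|^2=E-u_r^2\ge0$ and $Z=ru_r$. Direct computation gives
\[
Lh=2P,\qquad LZ=2g,\qquad Z_r=rg .
\]
The first identity is known; it is used, together with the function $\psi$, in \cite{LZ}, for example.

Let $V$ be the span of $h$, $Z$ and the functions in $C_c^\infty(\R^3)$ that are axially symmetric and even in $z$. On $V$ define
\[
\B(\phi_1,\phi_2)=-\lim_{R\to\infty}\int_0^R\!\!\int_0^\infty\phi_1L\phi_2\,dz\,r\,dr .
\]
Step 1 shows that these limits exist and that $\B$ is symmetric.

\emph{Step 1: the values of $\B$ on $h$ and $Z$.} By Lemma \ref{infinity} and (\ref{key}),
\[
\B(Z,Z)=-\lim_{r\to\infty}\int_0^\infty Z^2dz=-\frac43\kappa^2=-\frac I2+\frac\lambda{12}+o(\lambda).
\]
By (\ref{data}), $\int_0^\infty hg\,dz=-m^2/2+\int_0^\infty\psi g\,dz$. Hence
\[
\B(h,Z)=I+\frac\lambda6+o(\lambda).
\]
The same formula shows that $r^2\int hg\,dz\to0$ as $r\to\infty$. The boundary term in Green's identity for $h$ and $Z$ is $r^2\int(hg+2uu_r^2)\,dz$, which therefore tends to $0$. So $\B(Z,h)=\B(h,Z)$.

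Multiplying the last identity in (\ref{local}) by $2u$, we get
\[
rPu_z=r\big(u(E+u_r^2)\big)_z-2(ruu_ru_z)_r .
\]
With Lemma \ref{infinity}, this yields
\[
\iint Pu_z=-\int_0^\infty\big[u(h^2+u_r^2)\big]_{z=0}\,r\,dr=I-\frac J2+O(\e^2).
\]
Also $P\psi=4v\psi^2-2v^2\psi^2-\psi^3-\psi u_r^2$. By Lemma \ref{gap}, (\ref{psi3}) and (\ref{vpsi2}), $\iint P\psi=J/2+2\lambda/9+o(\lambda)$. Since $h=u_z+\psi$,
\[
\B(h,h)=-2\iint Ph=-2I-\frac{4\lambda}9+o(\lambda).
\]
The function $Y=Z+h/2$ corresponds to the dilation mode of the Liouville equation. We have found that
\[
\B(Y,Y)=\frac{5\lambda}{36}+o(\lambda),\qquad\B(h,Y)=O(\lambda).
\]

\emph{Step 2: a correction in the gap.} Let $\xi=\e^2\,\Xi(\e r,|z|/\ell)$, where $\Xi\in C_c^\infty((0,\infty)\times(0,1))$ is fixed. On the support of $\xi$, (\ref{deriv}) and (\ref{middle}) give
\[
h=o(1),\qquad P=\e^2(a^2+o(1)),\qquad LY=2g+P=\e^2(a^2+o(1)),
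\]
and $L\xi=-4\xi+o(\e^2)$. So $\B(h,\xi)=O(\lambda)$, and
\[
\lambda^{-1}\B(Y+\xi,Y+\xi)\to\frac5{36}+\int_0^1\!\!\int_0^\infty\big(4\Xi^2-2\Xi a^2\big)\,s\,ds\,dt .
\]
Let $\Xi$ approach $a^2/4$ in $L^2(s\,ds\,dt)$. By (\ref{integrals}), the right side tends to $\frac5{36}-\frac29=-\frac1{12}$. Fix $\Xi$ for which it is negative. Since $\B(h,h)\to-16/3$ and $\B(h,Y+\xi)=O(\lambda)$, the matrix of $\B$ on the pair $h$, $Y+\xi$ is negative definite for small $\e$.

\emph{Step 3: cutting off.} Let $\zeta(r)$ equal $1$ on $[0,R]$, $2-\ln r/\ln R$ on $[R,R^2]$, and $0$ beyond. For $\phi\in V$ we have $\zeta\phi\in H^1(\R^3)$, and
\[
\frac1{4\pi}\int_{\R^3}|\nabla(\zeta\phi)|^2+(6u^2-2)(\zeta\phi)^2=-\iint\zeta^2\phi L\phi+\iint\zeta'^2\phi^2 .
\]
As $R\to\infty$, the last term tends to $0$, because $\int\phi^2dz$ is bounded in $r$. The preceding term tends to $\B(\phi,\phi)$, because $\zeta^2$ is an average of indicators of intervals $[0,\rho]$ with $\rho\ge R$. So the second variation is negative definite on a plane in $H^1(\R^3)$, and by density on a plane in $C_c^\infty(\R^3)$.
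\end{proof}

\subsection{Growth rate of catenoid type solutions}

At the other extreme a crude bound is enough.

\begin{proposition}\label{catenoid}
If $u_n\in\M$ and $u_n\to1$, then $\kappa(u_n)\to\infty$.
\end{proposition}

\begin{proof}
Let $\rho_n$ be the zero of $u_n(\cdot,0)$. Then $\rho_n\to\infty$, and by (\ref{kappa})
\[
\kappa(u_n)\ge\frac34\rho_n\int_{\rho_n}^\infty m_n|\partial_ru_n(r,0)|\,dr=\frac34\rho_nG(0)=\frac{\rho_n}2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

Set $\kappa(-1)=1$ and $\kappa(1)=\infty$. By Propositions \ref{compact}, \ref{Toda} and \ref{catenoid}, $\kappa$ is a continuous map from the compact set $\M\cup\{\pm1\}$ to $(1/2,\infty]$.

Let $\mathcal C$ be the continuum of Proposition \ref{continuum}. On it $u(0)$ takes every value in $[-1,1]$. By Proposition \ref{Toda}, we can fix $b\in(-1,0)$ such that $\kappa<1$ on the nonempty compact set $\{u\in\mathcal C:u(0)=b\}$. Let $\kappa_*\in(1/2,1)$ be the maximum of $\kappa$ on this set.

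Let $\gamma\in(\kappa_*,\infty)$. Suppose that no $u\in\mathcal C$ has $u(0)>b$ and $\kappa(u)=\gamma$. Then
\[
\{u\in\mathcal C:u(0)>b,\ \kappa(u)>\gamma\}=\{u\in\mathcal C:u(0)\ge b,\ \kappa(u)\ge\gamma\}.
\]
This set is open and closed in $\mathcal C$, and it contains $1$ but not $-1$, a contradiction. So there is $u\in\M$ with $u(0)>b$ and $\kappa(u)=\gamma$. The value $\kappa_*$ is attained by definition.

If $\gamma\in(\kappa_*,1)$, the same argument applies to $\{u\in\mathcal C:u(0)<b,\ \kappa(u)>\gamma\}$, which contains $-1$ but not $1$. It gives a second element of $\M$ with growth rate $\gamma$, this time with $u(0)<b$.

By Proposition \ref{compact}, all these solutions are monotone two-end solutions. Returning to the scaling of (\ref{AC}), we obtain Theorem \ref{main} with $k_*=\sqrt2\,\kappa_*$. \qed

\section{Appendix}

\subsection{The linear estimate}

The proof combines barriers with a blow-up argument of the kind used in gluing constructions such as \cite{DKW}. It relies on the following well-known fact.

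\begin{lemma}\label{liouville}
If $\Delta\phi+(2-6\tanh^2z)\phi=0$ in $\R^3$ and $|\phi|\le C\sech z$, then $\phi$ is a multiple of $\sech^2z$.
\end{lemma}

\begin{proof}
Put $\varphi=\sech^2z$ and $\rho=\phi/\varphi$. Then $\operatorname{div}(\varphi^2\nabla\rho)=0$ and $\int_{B_R}(\varphi\rho)^2\le CR^2$. By \cite[Proposition 2.1]{AC}, these two properties force $\rho$ to be constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
On $\Omega=\{h<1/8\}$, the zeroth order coefficient of $L=\Delta-4+6h$ is at most $-3$. So the maximum principle holds in $\Omega$ for supersolutions that are bounded below. From $\Delta h=4u^2h-2|\nabla u|^2$ we get $\Delta h^{1/2}\le2h^{1/2}$. Also $|\nabla h^{1/2}|\le h^{1/2}$. Hence, for $\eta_0\le1/8$, in $\Omega$
\begin{gather}
L(\omega h^{1/2})\le(-2+6h+2\eta_0)\,\omega h^{1/2}\le-\omega h,\label{bar1}\\
L(h-h^2)=-(12u^2-2)|\nabla u|^2-2u^2h^2\le-h^2.\label{bar2}
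\end{gather}

Replacing $\omega$ by $\omega+\tau$ and letting $\tau\downarrow0$ at the end, we may assume that $M=\sup|\phi|/(\omega h^{1/2})$ is finite. By (\ref{bar1}),
\[
M\le\max\Big\{1,\ \sup_{\{h\ge1/8\}}\frac{|\phi|}{\omega h^{1/2}}\Big\}.
\]

If the first assertion fails, there are $u_n,\omega_n,\phi_n$ satisfying the hypotheses with $\eta_0=1/n$ and $M_n\to\infty$. Choose points $(x_n,z_n)$, $z_n\ge0$, at which $h_n\ge1/8$ and the ratio above is at least $M_n/2$. After a rotation, $x_n=(r_n,0)$. By (\ref{vertical}), $z_n-f_n(r_n)$ is bounded.

Let $X_n=(x_n,f_n(r_n))$. By Lemma \ref{flat}, $u_n(X_n+\cdot)\to\tanh z$. Also $\omega_n(x_n+\cdot)/\omega_n(x_n)\to1$ locally uniformly. So a subsequence of
\[
\frac{\phi_n(X_n+\cdot)}{M_n\,\omega_n(x_n)}
\]
converges in $C^1_{loc}$ to a nonzero function to which Lemma \ref{liouville} applies. The limit is therefore $c\sech^2z$ with $c\ne0$. But the bound on $\int\phi_n\partial_zu_n\,dz$ at $x_n$, together with (\ref{vertical}) and dominated convergence, gives $c\int_\R\sech^4z\,dz=0$. This contradiction proves the first assertion.

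Now let $\omega$ be constant and $|L\phi|\le\omega h^2$. The first assertion gives $|\phi|\le C\omega h$ outside $\Omega$. In $\Omega$ we compare $\pm\phi$ with a large multiple of $\omega(h-h^2)$, using (\ref{bar2}).
\end{proof}

\end{document}
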